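\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator\MCG{MCG}
\DeclareMathOperator\prob{prob}
\DeclareMathOperator\KL{KL}
\DeclareMathOperator\Law{Law}

\begin{document}

\begin{abstract}
We compute the exponential rate at which a symmetric random walk on
the Torelli group, or on any subgroup of the mapping class group,
fails to be pseudo-Anosov. It is the spectral radius of the induced
walk on curves, and no moment condition is needed. We also compute
the growth rate of the non-pseudo-Anosov elements in every Cayley
graph of the Torelli group.
\end{abstract}

\title[How small is the set of non-pseudo-Anosov elements?]
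{Entropy methods in the mapping class group:\\ how small is the set
of non-pseudo-Anosov elements?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $S$ is a connected orientable surface of finite type,
other than a sphere with at most four punctures or a torus with at
most one. We write $G=\MCG(S)$ for its mapping class group and
$Z\subseteq G$ for the set of elements which are not pseudo-Anosov
(PA). A probability measure $\mu$ on $G$ defines a random walk
$w_n=s_1\cdots s_n$, where the $s_i$ are independent with law $\mu$.
Maher \cite{Ma1} showed that $\prob(w_n\in Z)$ tends to zero when the
support of $\mu$ is large enough. Rivin \cite{Ri} and Kowalski
\cite{Ko} obtained exponential decay for simple random walks on $G$.
Kowalski's question about the Torelli group $\mathcal{T}(S)$ was then
settled by Lubotzky--Meiri and, independently, by Malestein--Souto:

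\begin{thm}[\cite{LM}, \cite{MS}]\label{old}
Suppose that $S$ is closed of genus at least $3$. Let $\mu$ be uniform
on a finite symmetric generating set $\Sigma$ of $\mathcal{T}(S)$
which satisfies an odd relation. Then there are $c,\alpha>0$ with
$\prob(w_n\in Z)\le ce^{-\alpha n}$ for all $n$.
\end{thm}

The hypotheses have since been weakened considerably. Call a subgroup
of $G$ \emph{non-elementary} if it contains two PA elements with
disjoint pairs of invariant laminations. Maher \cite{Ma2} proved
exponential decay for finitely supported walks on such subgroups. The
pivoting technique of Gou\"ezel \cite{Go} and Choi \cite{Ch1} removed
all moment conditions, and Fujiwara and Tanaka \cite{FT} recently
obtained estimates which are uniform over generating sets of a given
size. Boulanger, Mathieu, Sert and Sisto \cite{BMSS} proved a large
deviation principle for the translation length of finitely supported
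walks. None of these results identifies the best exponent $\alpha$,
and our purpose is to do so.

There is an obvious obstruction: an element which fixes a curve is not
PA. Let $\CC$ be the set of isotopy classes of essential
non-peripheral simple closed curves on $S$, and let $\pi$ be the
permutation representation of $G$ on $\ell^2(\CC)$. Put
$$M=\sum_{\gamma\in G}\mu(\gamma)\pi(\gamma),\qquad
\rho(\mu)=\lim_{n\to\infty}\|M^n\|^{1/n}.$$
For symmetric $\mu$, the number $\rho(\mu)=\|M\|$ is the supremum, over
all curves $c$, of the rate at which the walk returns to the
stabilizer of $c$. We show that the union of all the infinitely many
stabilizers is, on the exponential scale, no more likely than this.

\begin{thm}\label{torelli}
In the setting of Theorem \ref{old},
$$\lim_{n\to\infty}\prob(w_n\in Z)^{1/n}=\rho(\mu)\le
1-\frac{\kappa}{|\Sigma|},$$
where $\kappa>0$ depends only on $S$.
\end{thm}

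So Theorem \ref{old} holds for every $\alpha<-\log\rho(\mu)$ and for no
$\alpha>-\log\rho(\mu)$. This is a special case of our main theorem,
in which $\tau(\gamma)$ is the stable translation length of $\gamma$ on
the curve graph. Note that $\tau$ vanishes on $Z$.

\begin{thm}\label{main}
Let $\mu$ be any probability measure on $\MCG(S)$.
\begin{itemize}
\item[1.] For every $\theta>\rho(\mu)$ there is $\eta>0$ such that
$\prob(\tau(w_n)\le\eta n)\le\theta^n$ for all large $n$. In
particular, $\limsup\prob(w_n\in Z)^{1/n}\le\rho(\mu)$.
\item[2.] If $\mu$ is symmetric then
$$\lim_{n\to\infty}\prob(w_{2n}\in Z)^{1/2n}=\rho(\mu)=
\sup_{c\in\CC}\ \lim_{n\to\infty}\prob(w_{2n}c=c)^{1/2n}.$$
If moreover $\prob(w_k=1)>0$ for some odd $k$, then
$\prob(w_n\in Z)^{1/n}\to\rho(\mu)$.
\item[3.] If the support of $\mu$ generates a non-elementary subgroup
then $\rho(\mu)<1$. If in addition $\mu$ is uniform on a finite
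symmetric set $\Sigma$, then $\rho(\mu)\le1-\kappa/|\Sigma|$ with
$\kappa=\kappa(S)>0$.
\end{itemize}
\end{thm}

For symmetric $\mu$ this also shows that the rate function of
\cite{BMSS} takes the value $-\log\rho(\mu)$ at zero. For the word
length in a free product, where only the usual spectral radius of the
group enters, the corresponding identity appears in \cite{Co}.

One can also measure $Z$ by counting. Let $\Gamma\le G$ be generated
by a finite symmetric set $\Sigma$, let $B_n$ be the ball of radius $n$
in the word metric of $\Sigma$, and put
$\omega(A)=\limsup\frac1n\log|A\cap B_n|$. For non-elementary $\Gamma$,
Choi \cite{Ch2,Ch3} proved that $|Z\cap B_n|/|B_n|\to0$, and Ding and
Yang \cite{DY} proved that $\omega(Z)<\omega(\Gamma)$. Our method
gives the value of $\omega(Z)$. Denote by $\Gamma_c$ the stabilizer of
the curve $c$ in $\Gamma$.

\begin{thm}\label{balls}
For every finitely generated $\Gamma\le\MCG(S)$ and every $\Sigma$,
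$$\omega(Z)\le\Omega:=\max\Big\{\tfrac12\,\omega(\Gamma),\
\sup_{c\in\CC}\omega(\Gamma_c)\Big\}.$$
If $\Gamma$ contains a PA element and a reducible element of infinite
order, as $\mathcal{T}(S)$ does, then $\frac1n\log|Z\cap B_n|$
converges to $\Omega$.
\end{thm}

Here is the idea. If $w_n$ fixes a \emph{given} curve $c$, then
$w_t^{-1}c$ can be computed both from the first $t$ steps and from the
last $n-t$ steps, and this costs a factor $\rho(\mu)$ per step. The
difficulty is that the fixed curve depends on the whole walk. We
therefore condition on the event that $\tau(w_n)$ is small, look from
a random time $t$ towards certain earlier and later positions of the
walk, and pass to a limit in the space of laminations. If some limit
lamination does not fill, it supplies a curve which is carried along
by the walk. If they all fill, we find a point of the boundary of the
curve graph which is known both to the past and to the future. The
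action on that boundary is amenable, and this makes the cost at least
as high as in the regular representation.

The division into filling and non-filling laminations, combined with
boundary amenability, is borrowed from Kida's work on measure
equivalence \cite{Ki}. Taking weak limits of conditioned laws and
using the semicontinuity of relative entropy is a standard method in
large deviations \cite{DE}. Lemma \ref{entropy} is a bound of
Donsker--Varadhan type; see \cite{GMM} for a related use of amenable
boundaries to compare entropy with the spectral radius.

\section{The curve graph}

\subsection{Hyperbolicity}

The \emph{curve graph} $X$ has vertex set $\CC$, two curves being
adjacent if they can be realized disjointly. Denote its metric by $d$,
fix a curve $o$, and put $\tau(\gamma)=\lim d(o,\gamma^ko)/k$. Masur
and Minsky \cite{MM} proved that $X$ is Gromov hyperbolic and that
$\tau(\gamma)>0$ exactly when $\gamma$ is PA. Write
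$(x|z)_y=\frac12(d(y,x)+d(y,z)-d(x,z))$, and write $[x,z]$ for a
geodesic. We fix $\delta$ so large that the following standard facts
hold (see \cite{GH}):
\begin{itemize}
\item[(H1)] $(x|z)_y\ge\min\{(x|v)_y,(v|z)_y\}-\delta$ and
$d(y,[x,z])\le(x|z)_y+\delta$.
\item[(H2)] In a geodesic polygon with $n+1$ sides, each vertex of $X$
on one side is within $\delta(1+\log_2n)$ of a vertex of $X$ on another
side.
\item[(H3)] If $z$ is a vertex of $[o,\gamma o]$ nearest to its
midpoint, then $d(z,\gamma z)\le\tau(\gamma)+\delta$.
\end{itemize}
To recall why (H3) holds, put
$e=d(o,\gamma o)-2(o|\gamma^2o)_{\gamma o}$. Up to bounded errors,
thinness of the triangle $o,\gamma o,\gamma^2o$ gives
$d(z,\gamma z)\le\max\{e,0\}$, and the broken geodesic estimate gives
$\tau(\gamma)\ge e$.

\subsection{Laminations and the boundary}

The space $\PML$ of projective measured laminations is compact and
metrizable, it contains $\CC$, and $G$ acts on it by homeomorphisms.
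Call $\lambda\in\PML$ \emph{filling} if it has positive intersection
number with every curve.

Suppose that $\lambda$ is not filling. Among the curves which have zero
intersection with $\lambda$, let $\Delta(\lambda)$ be the set of those
which have zero intersection with all the others. It contains the
closed leaves of $\lambda$ and the essential non-peripheral boundary
curves of the subsurfaces filled by the other minimal components. So
$\Delta(\lambda)$ is a non-empty multicurve. The map $\Delta$ is Borel
and $G$-equivariant.

For filling laminations we use two known results. Let $\partial X$ be
the Gromov boundary of $X$.

\begin{thm}[Klarreich \cite{Kl}]\label{klarreich}
There is a continuous $G$-equivariant map $\lambda\mapsto[\lambda]$
from the set of filling laminations to $\partial X$ such that, if
curves $c_n$ converge in $\PML$ to a filling $\lambda$, then $c_n$
converges to $[\lambda]$ in $X\cup\partial X$.
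\end{thm}

\begin{thm}[Kida \cite{Ki}, see also \cite{Ha}]\label{kida}
The action of $G$ on $\partial X$ is amenable in the sense of Zimmer
with respect to every quasi-invariant probability measure.
\end{thm}

For a summable function $f\ge0$ on $G$, let $\|f\|_\reg$ be the norm of
left convolution by $f$ on $\ell^2(G)$. For measures $\nu,\nu'$ with
densities $a,a'$ relative to a measure $m$, the number
$\mathcal{H}(\nu,\nu')=\int\sqrt{aa'}\,dm$ does not depend on $m$.

\begin{lemma}\label{koopman}
If $\nu,\nu'$ are Borel probability measures on $\partial X$, then
$$\sum_{\gamma\in G}f(\gamma)\,\mathcal{H}(\nu,\gamma\nu')\le\|f\|_\reg.$$
\end{lemma}
\begin{proof}
Let $m$ be a convex combination, with positive coefficients, of all the
translates of $\nu$ and $\nu'$. It is quasi-invariant. Let $U$ be the
Koopman representation on $L^2(\partial X,m)$ and let $a,a'$ be the
densities of $\nu,\nu'$. The left side equals
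$\langle U(f)\sqrt{a'},\sqrt a\rangle\le\|U(f)\|$. The Koopman
representation of an amenable action is weakly contained in the regular
representation (\cite{Ku}, \cite{AD}). Hence Theorem \ref{kida} gives
$\|U(f)\|\le\|f\|_\reg$.
\end{proof}

\subsection{The representation on curves}

The next lemma is an instance of the Herz majorization principle.

\begin{lemma}\label{herz}
For summable $f\ge0$ we have $\|f\|_\reg\le\|\pi(f)\|$.
\end{lemma}
\begin{proof}
For $\xi\in\ell^2(G)$ put $\tilde\xi(c)=(\sum_{xo=c}|\xi(x)|^2)^{1/2}$.
Then $\|\tilde\xi\|=\|\xi\|$. The Cauchy--Schwarz inequality on each
set $\{x\mid xo=c\}$ gives
$|\langle f*\xi,\xi'\rangle|\le\langle\pi(f)\tilde\xi,\tilde\xi'\rangle$.
\end{proof}

\begin{lemma}\label{gap}
There is $L=L(S)$ with the following property. If a finite symmetric
set $\Sigma$ generates a non-elementary subgroup, then for every unit
vector $\xi\in\ell^2(\CC)$ there is $s\in\Sigma$ with
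$\|\pi(s)\xi-\xi\|\ge1/L$.
\end{lemma}
\begin{proof}
By a theorem of Mangahas \cite{Man}, $\langle\Sigma\rangle$ contains a
PA element $a$ of $\Sigma$-length at most $L_0=L_0(S)$. Some
$s\in\Sigma$ does not preserve the pair of invariant laminations of
$a$. The pairs of two PA elements are equal or disjoint \cite{MP}, so
$a$ and $b=sas^{-1}$ have disjoint pairs. By a theorem of Fujiwara
\cite{Fu}, there is $Q=Q(S)$ such that $a^Q,b^Q$ freely generate a
group $F$ all of whose non-trivial elements are PA.

Thus $F$ acts freely on $\CC$, and $\pi|_F$ is a multiple of the
regular representation. The simple random walk on $F$ has norm
$\sqrt3/2$ \cite{Ke}, so one of $y=a^Q,b^Q$ satisfies
$\|\pi(y)\xi-\xi\|^2\ge2-\sqrt3>1/4$. Since $y$ has length at most
$QL_0+2$, we may take $L=2(QL_0+2)$.
\end{proof}

\subsection{Words of small translation length}

A \emph{word} is a finite sequence $W=(s_1,\ldots,s_n)$ of elements of
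$G$, and $\overline W=s_1\cdots s_n$ is its product. The following
proposition contains the geometric part of the argument. No bound is
imposed on the size of the letters.

\begin{prop}\label{geometry}
There is $C_0=C_0(S)$ such that every word $W$ of length $n\ge2$ has a
cyclic permutation $(s_1,\ldots,s_n)$ with the following properties.
Put $x_t=s_1\cdots s_t$ for $0\le t\le n$ and $x_{n+1}=x_ns_1$. Then
there is a function $\phi:\{1,\ldots,n\}\to\{0,1,2,\ldots\}$ such that:
\begin{itemize}
\item[1.] For every $t$ there are $a\in\{0,1\}$ and $b\in\{n,n+1\}$ with
$$(x_ao\,|\,x_bo)_{x_to}\ge\phi(t)/2-C_0.$$
\item[2.] For every integer $K\ge0$, the set $\{t\mid\phi(t)\le K\}$ is
covered by at most $\tau(\overline W)+C_0\log n$ disjoint integer
intervals $[a,b]\subseteq[1,n]$, each satisfying
$d(x_ao,x_bo)\le2K$.
\end{itemize}
\end{prop}
\begin{proof}
Let $y_0=1,y_1,\ldots,y_n=\gamma$ be the partial products of $W$. By
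(H2) and (H3), some geodesic $[y_{j-1}o,y_jo]$ contains a vertex $v_0$
with
$$d(v_0,\gamma v_0)\le\tau(\gamma)+\delta+2\delta(1+\log_2n).$$
Permute $W$ cyclically so that its $j$-th letter comes first. Then
$x_n=y_{j-1}^{-1}\gamma y_{j-1}$. The vertex $v=y_{j-1}^{-1}v_0$ lies on
a geodesic $[x_0o,x_1o]$, the vertex $v'=x_nv$ lies on a geodesic
$[x_no,x_{n+1}o]$, and $d(v,v')=d(v_0,\gamma v_0)$. So for a suitable
$C_0\ge3\delta$, a geodesic $\sigma=[v,v']$ has at most
$\tau(\gamma)+C_0\log n$ vertices. Define $\phi(t)=d(x_to,\sigma)$.

Let $y=x_to$. Since $v$ lies on $[x_0o,x_1o]$,
$$(x_0o|v)_y+(x_1o|v)_y=d(y,v)+(x_0o|x_1o)_y\ge\phi(t).$$
Hence $(x_ao|v)_y\ge\phi(t)/2$ for some $a\in\{0,1\}$. In the same way
$(v'|x_bo)_y\ge\phi(t)/2$ for some $b\in\{n,n+1\}$. By (H1),
$(v|v')_y\ge\phi(t)-\delta$, and two more applications of (H1) give
part 1.

For part 2, let $a$ be the first time with $\phi(a)\le K$ which is not
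yet covered. Choose a vertex $z$ of $\sigma$ with $d(x_ao,z)\le K$, let
$b\le n$ be the last time with $d(x_bo,z)\le K$, add $[a,b]$ to the
family, and repeat. By the choice of $b$, no vertex of $\sigma$ is used
twice.
\end{proof}

\section{Random walks and entropy techniques}

We work in a model which covers both random walks and balls. Let $\mu$
be a probability measure on $G$, and let $\mu^n$ be the product measure
on words of length $n$. Let $\LL$ be a set of words which contains
every consecutive subword of each of its members. Define
$$f_n(\gamma)=\mu^n\{W\in\LL\mid W\text{ has length }n
\text{ and }\overline W=\gamma\},$$
and regard $f_n$ as a measure on $G$, of total mass at most $1$. Put
$$\Theta=\max\Big\{\limsup_{n\to\infty}\|f_n\|_\reg^{1/n},\
\sup_{c,c'\in\CC}\limsup_{n\to\infty}
f_n(\{\gamma\mid\gamma c'=c\})^{1/n}\Big\}.$$
Everything will be deduced from the following theorem.

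\begin{thm}\label{general}
For every $\theta>\Theta$ there is $\eta>0$ such that
$f_n(\{\gamma\mid\tau(\gamma)\le\eta n\})\le\theta^n$ for all large $n$.
\end{thm}

Let $\KL(\cdot\|\cdot)$ denote relative entropy. For a random word $u$
of length $N$ and a random variable $A$ with values in a Polish space,
put
$$D(u\mid A)=\KL\big(\Law(u,A)\,\|\,\mu^N\otimes\Law(A)\big),$$
and write $D(u)$ when $A$ is constant. We use the following standard
properties (see \cite{DE}).
\begin{itemize}
\item[(D1)] If $A'$ is a function of $A$ then
$D(u\mid A)\ge D(u\mid A')\ge0$. If the letters of $u$ are split by
position into two words $u',u''$, then
$D(u\mid A)=D(u'\mid A)+D(u''\mid u',A)$.
\item[(D2)] If $B$ takes at most $q$ values then
$D(u\mid A,B)\le D(u\mid A)+\log q$. Moreover
$D(u\mid A,B)=\sum_b\prob(B=b)D_b(u\mid A)$, where $D_b$ is computed
conditionally on $B=b$.
\item[(D3)] If $u\in E$ almost surely then $D(u)\ge-\log\mu^N(E)$, with
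equality if the law of $u$ is $\mu^N$ conditioned on $E$.
\item[(D4)] $D(u\mid A)$ is lower semicontinuous under weak convergence
of $\Law(u,A)$. A family of random letters $s$ with $D(s)$ bounded is
tight.
\end{itemize}

\begin{lemma}\label{entropy}
Let $u$ be a random word of length $N$ in $\LL$, and let $\zeta$ be a
random point of $\partial X$, with any joint law. Then
$$\tfrac12\big(D(u\mid\zeta)+D(u\mid\overline u^{\,-1}\zeta)\big)
\ge-\log\|f_N\|_\reg.$$
\end{lemma}
\begin{proof}
Let $P$, $\nu$ and $\nu'$ be the laws of $(u,\zeta)$, $\zeta$ and
$\overline u^{\,-1}\zeta$. On $G^N\times\partial X$ define
$$P_1=\sum_W\mu^N(W)\,\delta_W\otimes\nu,\qquad
P_2=\sum_W\mu^N(W)\,\delta_W\otimes\overline W\nu'.$$
Then $D(u\mid\zeta)=\KL(P\|P_1)$. Applying the bijection
$(W,z)\mapsto(W,\overline Wz)$ shows that
$D(u\mid\overline u^{\,-1}\zeta)=\KL(P\|P_2)$. We may assume that both
are finite. Let $p,p_1,p_2$ be the densities of $P,P_1,P_2$ relative to
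a common measure. Since $P$ is concentrated on $\LL\times\partial X$,
Jensen's inequality gives
$$\tfrac12\big(\KL(P\|P_1)+\KL(P\|P_2)\big)
=-\int\log\frac{\sqrt{p_1p_2}}{p}\,dP
\ge-\log\sum_\gamma f_N(\gamma)\mathcal{H}(\nu,\gamma\nu').$$
Now apply Lemma \ref{koopman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
There is nothing to prove if $\theta\ge1$. Let $\theta=e^{-h}$ with
$h>0$, and suppose that no $\eta$ works. Then there are an infinite set
of integers $n$ and numbers $\ell_n=o(n)$ with
$f_n(\{\tau\le\ell_n\})\ge e^{-hn}$. All limits in $n$ are taken along
this set.

\medskip\noindent\emph{Step 1: the past and the future.}
Replace each word $W\in\LL$ of length $n$ with
$\tau(\overline W)\le\ell_n$ by a cyclic permutation as in Proposition
\ref{geometry}, and let $E_n$ be the set of words so obtained. The
replacement preserves the weight of a word and is at most $n$-to-one,
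so $\mu^n(E_n)\ge e^{-hn}/n$. For each word in $E_n$ fix a function
$\phi$ and, for each $K\ge0$, a family of intervals as in the
proposition. We call these the \emph{$K$-intervals}. There are at most
$m_n=\ell_n+C_0\log n=o(n)$ of them for each $K$.

Let $I=\{-2,-1,0,1,\ldots\}$. For $i\in I$ and $1\le t\le n$ define
times $a_i(t)\le t\le b_i(t)$ as follows. Put
$(a_{-2}(t),b_{-2}(t))=(0,n)$ and $(a_{-1}(t),b_{-1}(t))=(1,n+1)$. For
$K\ge0$ let $a_K(t),b_K(t)$ be the endpoints of the $K$-interval which
contains $t$, or $0,n$ if there is none. Define the curves
$$\alpha_t^i=x_t^{-1}x_{a_i(t)}o,\qquad\beta_t^i=x_t^{-1}x_{b_i(t)}o.$$
We write $\alpha_t=(\alpha_t^i)_{i\in I}$ and
$\alpha_t^{\le K}=(\alpha_t^i)_{i\le K}$, and similarly for $\beta$.
Proposition \ref{geometry} says that
\begin{gather}
\max_{i,j\in\{-2,-1\}}(\alpha_t^i|\beta_t^j)_o\ge\phi(t)/2-C_0,
\label{far}\\
d(\alpha_t^K,\beta_t^K)\le2K\quad\text{whenever }K\ge\phi(t).
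\label{near}
\end{gather}
Put $u_t=(s_{t+1},\ldots,s_{t+N})$ for a fixed $N\ge1$. The functions
$a_i,b_i$ change value at most $2m_n$ times. So for fixed $i$, all but
$o(n)$ values of $t\le n-N$ satisfy
\begin{equation}\label{shift}
\alpha_{t+N}^i=\overline{u_t}^{\,-1}\alpha_t^i,\qquad
\beta_{t+N}^i=\overline{u_t}^{\,-1}\beta_t^i.
\end{equation}

Now let $W=(s_1,\ldots,s_n)$ be random, with law $\mu^n$ conditioned on
$E_n$. By (D3), $D(W)\le hn+\log n$. Fix $K$, and let $Y$ be the list of
the families of $k$-intervals for $0\le k\le K$. A family is determined
by its sets of left and right endpoints, so $Y$ takes at most
$(\sum_{j\le m_n}\binom nj)^{2(K+1)}=e^{o(n)}$ values. By (D2),
$$D(W\mid Y)\le hn+o(n).$$

The tuple $\alpha_t^{\le K}$ is a function of $Y,s_1,\ldots,s_t$. Hence
(D1) gives
$$D(u_t\mid\alpha_t^{\le K})\le
\sum_{j=t+1}^{t+N}D(s_j\mid Y,s_1,\ldots,s_{j-1}).$$
The terms on the right are non-negative, and their sum over all
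$1\le j\le n$ is $D(W\mid Y)$. Therefore
\begin{equation}\label{past}
\sum_{t=1}^{n-N}D(u_t\mid\alpha_t^{\le K})\le N(hn+o(n)).
\end{equation}
The tuple $\beta_{t+N}^{\le K}$ is a function of $Y$, $s_1$ and
$s_{t+N+1},\ldots,s_n$. The same argument, with the letters revealed in
the order $s_1,s_n,s_{n-1},\ldots,s_2$, gives
\begin{equation}\label{future}
\sum_{t=1}^{n-N}D(u_t\mid\beta_{t+N}^{\le K})\le N(hn+o(n)).
\end{equation}

\medskip\noindent\emph{Step 2: passing to a limit.}
Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of $W$. Reading
the indices of the letters modulo $n$, put
$$\Xi_n=\big((s_{T+j})_{j\ge1},\ \alpha_T,\ \beta_T,\ \phi(T)\big).$$
This is a random point of the Polish space
$$G^{\N}\times\PML^I\times\PML^I\times\{0,1,\ldots,\infty\},$$
whose last three factors are compact. All the letters $s_{T+j}$ have
the same law, and $D(s_T)\le D(W)/n$ by (D1) and (D2). So by (D4) the
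sequence $\Xi_n$ is tight. Pass to a subsequence along which it
converges in law to
$$\Xi=\big((z_j)_{j\ge1},\ \alpha,\ \beta,\ \phi_\infty\big).$$
For $N\ge1$ put $u=u^{(N)}=(z_1,\ldots,z_N)$ and
$\gamma_N=z_1\cdots z_N$. We claim that for all $N$ and $K$:
\begin{itemize}
\item[a.] $u\in\LL$ almost surely, and
$(\gamma_N^{-1}\alpha,\gamma_N^{-1}\beta)$ has the same law as
$(\alpha,\beta)$.
\item[b.] $D(u\mid\alpha^{\le K})\le Nh$ and
$D(u\mid\gamma_N^{-1}\beta^{\le K})\le Nh$.
\item[c.] Almost surely, if all the laminations $\alpha^i,\beta^i$ are
filling, then $[\alpha^i]=[\beta^j]$ for some $i,j\in I$.
\end{itemize}

For (a) and (b) we may take $T$ uniform on $\{1,\ldots,n-N\}$, as this
changes its law by $o(1)$ in total variation. Since $W$ is a cyclic
permutation of a word in $\LL$, we have $u_t\in\LL$ for all but at most
$N$ values of $t\le n-N$. The laws of $T$ and $T+N$ also differ by
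$o(1)$. Together with \eqref{shift} and the continuity of the action on
$\PML$, this proves (a). It also shows that
$(u_T,\beta_{T+N}^{\le K})$ converges in law to
$(u,\gamma_N^{-1}\beta^{\le K})$. By (D1), (D2) and \eqref{past},
$$D(u_T\mid\alpha_T^{\le K})\le D(u_T\mid\alpha_T^{\le K},T)\le Nh+o(1).$$
Likewise \eqref{future} gives
$D(u_T\mid\beta_{T+N}^{\le K})\le Nh+o(1)$. Now (b) follows from (D4).

For (c), use Skorokhod's theorem to realize the convergence
$\Xi_n\to\Xi$ almost surely. The relations \eqref{far} and \eqref{near}
involve only the coordinates of $\Xi_n$, so they remain valid. Consider
a sample point at which all the $\alpha^i,\beta^i$ are filling. By
Theorem \ref{klarreich}, the curves $\alpha_T^i$ and $\beta_T^j$
converge to $[\alpha^i]$ and $[\beta^j]$ in $X\cup\partial X$. If
$\phi_\infty=K$ is finite, then $\phi(T)=K$ for large $n$, and
\eqref{near} gives $[\alpha^K]=[\beta^K]$. If $\phi_\infty=\infty$,
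then by \eqref{far} there are $i,j\in\{-2,-1\}$ for which
$(\alpha_T^i|\beta_T^j)_o$ is unbounded, and so
$[\alpha^i]=[\beta^j]$.

\medskip\noindent\emph{Step 3: the cost of the limit.}
Fix $\theta'\in(\Theta,\theta)$ and $\varepsilon\in(0,1/3)$. Let $R$ be
the event that some term of the sequence
$\alpha^{-2},\beta^{-2},\alpha^{-1},\beta^{-1},\ldots$ is not filling.
On $R$ put $\Delta=\Delta(\lambda)$, where $\lambda$ is the first such
term, and off $R$ put $\Delta=\emptyset$. This is an equivariant
function of $(\alpha,\beta)$. By (a), $\gamma_N^{-1}\Delta$ has the same
law as $\Delta$ for every $N$. Choose a finite set $F\subseteq\CC$ with
$\prob(\Delta\subseteq F)\ge1-\varepsilon$. By (c), we can choose $K$
so that the event
$$R\text{ fails, and }[\alpha^i]\ne[\beta^j]\text{ for all }i,j\le K$$
has probability at most $\varepsilon$. Neither $F$ nor $K$ depends on
$N$.

Given $N$, define a random variable $B$ as follows. Put $B=0$ if $R$
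holds and both $\Delta$ and $\gamma_N^{-1}\Delta$ are contained in $F$.
If $R$ fails and there are $i,j\le K$ with $[\alpha^i]=[\beta^j]$, let
$B$ be the lexicographically first such pair $(i,j)$. In all other
cases put $B=*$. Then $\prob(B=*)\le3\varepsilon$, and $B$ takes at
most $q=(K+3)^2+2$ values. For each value $b$ of positive probability
put
$$J_b=\tfrac12\big(D_b(u\mid\alpha^{\le K})+
D_b(u\mid\gamma_N^{-1}\beta^{\le K})\big)\ge0.$$
By (b) and (D2),
\begin{equation}\label{total}
\sum_b\prob(B=b)J_b\le Nh+\log q.
\end{equation}

If $B=0$ then $\gamma_Nc'=c$ for some $c,c'\in F$. Since $u\in\LL$,
(D1) and (D3) give
$$J_0\ge-\log\sum_{c,c'\in F}f_N(\{\gamma\mid\gamma c'=c\}).$$
Conditionally on $B=(i,j)$, the point $\zeta=[\alpha^i]$ is a function
of $\alpha^{\le K}$, while $\gamma_N^{-1}\zeta=[\gamma_N^{-1}\beta^j]$
is a function of $\gamma_N^{-1}\beta^{\le K}$. So (D1) and Lemma
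\ref{entropy} give
$$J_{(i,j)}\ge-\log\|f_N\|_\reg.$$
As $\theta'>\Theta$ and $F$ is finite, both lower bounds are at least
$N\log(1/\theta')$ for large $N$. Thus \eqref{total} yields
$$(1-3\varepsilon)N\log(1/\theta')\le Nh+\log q.$$
Let $N\to\infty$ and then $\varepsilon\to0$. We get
$\log(1/\theta')\le h=\log(1/\theta)$, which contradicts
$\theta'<\theta$.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorems \ref{main} and \ref{torelli}]
Let $\LL$ consist of all words. Then $f_n$ is the law of $w_n$ and
$\pi(f_n)=M^n$. By Lemma \ref{herz}, $\|f_n\|_\reg\le\|M^n\|$. Also
$$\prob(w_nc'=c)=\langle M^n\delta_{c'},\delta_c\rangle\le\|M^n\|.$$
So $\Theta\le\rho(\mu)$, and part 1 follows from Theorem \ref{general}.

If $\mu$ is symmetric then $M$ is self-adjoint. The numbers
$\prob(w_{2n}c=c)^{1/2n}$ converge to $r_c$, the largest absolute value
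of a point in the support of the spectral measure of $\delta_c$. The
vectors $\delta_c$ span a dense subspace, so
$\sup_cr_c=\|M\|=\rho(\mu)$. An element which fixes a curve lies in
$Z$, and hence $\liminf\prob(w_{2n}\in Z)^{1/2n}\ge\rho(\mu)$. For odd
times use
$$\prob(w_{2n+k}\in Z)\ge\prob(w_k=1)\prob(w_{2n}\in Z).$$
Together with part 1, this proves part 2.

For part 3, suppose that $\rho(\mu)=1$. Then $M$ has an approximate
eigenvalue $z$ with $|z|=1$, so there are unit vectors $\xi_k$ with
$$\sum_s\mu(s)\|\pi(s)\xi_k-z\xi_k\|^2
=2-2\operatorname{Re}\langle M\xi_k,z\xi_k\rangle\to0.$$
The vectors $|\xi_k|$ are therefore asymptotically invariant under
every element of the support of $\mu$ and its inverse. Finitely many of
these elements generate a non-elementary subgroup, which contradicts
Lemma \ref{gap}. If $\mu$ is uniform on a finite symmetric set
$\Sigma$, then $M$ is self-adjoint with non-negative entries. So
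$\|M\|$ is the supremum of $\langle M\xi,\xi\rangle$ over non-negative
unit vectors $\xi$, and Lemma \ref{gap} gives
$$1-\langle M\xi,\xi\rangle=\frac1{2|\Sigma|}\sum_{s\in\Sigma}
\|\pi(s)\xi-\xi\|^2\ge\frac1{2L^2|\Sigma|}.$$

Theorem \ref{torelli} follows because $\mathcal{T}(S)$, like every
infinite normal subgroup of $G$, is non-elementary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Behrstock and Minsky \cite{BM} proved that $G$ has the rapid decay
property: $\|f\|_\reg$ is at most $\|f\|_2$ times a fixed polynomial in
the radius of a ball of $G$ which contains the support of $f$. The set
$B_n$ lies in a ball of $G$ of radius $O(n)$. So there is a polynomial
$P$ with
\begin{equation}\label{RD}
\|1_A\|_\reg\le P(n)|A|^{1/2}\qquad\text{for all }A\subseteq B_n.
\end{equation}

Let $\mu$ be uniform on $\Sigma$. Order $\Sigma$, and let $\LL$ consist
of the lexicographically first geodesic word of each element of
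$\Gamma$. This set is closed under taking subwords, and $|\Sigma|^nf_n$
is the indicator function of the sphere $B_n\setminus B_{n-1}$. The set
$\{\gamma\in\Gamma\mid\gamma c'=c\}$ is empty or a coset
$\Gamma_c\gamma_0$, so its growth rate is at most $\omega(\Gamma_c)$.
Together with \eqref{RD}, this gives $|\Sigma|\Theta\le e^{\Omega}$.
Apply Theorem \ref{general} and sum over spheres to get
$\omega(Z)\le\Omega$.

We turn to the lower bound. Let $A=\Gamma_c\cap B_k$. The $j$-th
convolution power of $1_A$ is supported in $\Gamma_c\cap B_{jk}$. Its
$\ell^1$-norm is $|A|^j$, and by \eqref{RD} its $\ell^2$-norm is at
most $(P(k)|A|^{1/2})^j$. By the Cauchy--Schwarz inequality,
$$|Z\cap B_{jk}|\ge|\Gamma_c\cap B_{jk}|\ge(|A|/P(k)^2)^j.$$
Letting $j\to\infty$ and then taking the upper limit in $k$, we obtain
$\liminf\frac1n\log|Z\cap B_n|\ge\omega(\Gamma_c)$.

It remains to obtain $\omega(\Gamma)/2$. Let $r\in\Gamma$ be reducible
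of infinite order. Its canonical reduction system \cite{BLM} is a
non-empty multicurve which depends equivariantly on $r$. Let $c$ be a
component of it, and let $a\in\Gamma$ be PA. The orbit $(a^kc)$ is a
quasi-geodesic, so $(a^kc|a^{-k}c)_c\le C_1$ for some $C_1$ and all
$k$. Put $C_2=C_1+2\delta$. The action on $X$ is acylindrical
\cite{Bo}: there is $Q$ such that, for any two sufficiently distant
curves, at most $Q$ elements of $G$ move both by at most $4C_2$. Fix
$k$ so large that this applies to $c$ and $a^{\pm k}c$.

By (H1), for each $\gamma\in\Gamma$ one of $b=a^k,a^{-k}$ satisfies
$(\gamma^{-1}c|bc)_c\le C_1+\delta$. Then $\gamma c$ is within $C_2$ of
every geodesic $[c,\gamma bc]$. The same $b$ works for all $\gamma$ in a
set $A\subseteq B_n$ with $|A|\ge|B_n|/2$. Suppose that
$\gamma,\gamma'\in A$ and $\gamma bc=\gamma'bc$. Then $\gamma c$ and
$\gamma'c$ are within $C_2$ of the same geodesic, and they are at the
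same distance $d(c,bc)$ from its endpoint. So $\gamma^{-1}\gamma'$
moves $c$ by at most $4C_2$, and it fixes $bc$. It follows that there
are at least $|B_n|/(2Q)$ distinct curves $\gamma bc$ with
$\gamma\in A$.

The curve $\gamma bc$ belongs to the canonical reduction system of
$(\gamma b)r(\gamma b)^{-1}$, which is an element of
$Z\cap B_{2n+O(1)}$. A multicurve has boundedly many components, so
$|Z\cap B_{2n+O(1)}|$ is at least a positive constant times $|B_n|$.
Since $\frac1n\log|B_n|\to\omega(\Gamma)$, the proof is complete.
\end{proof}

\medskip\noindent\textbf{Remark.}
Theorem \ref{main} does not require finite generation. It therefore
applies to symmetric measures of full support on the Torelli group of
genus $2$ and on each term of the Johnson filtration.

The order $1/|\Sigma|$ of the gap in Theorem \ref{torelli} cannot be
improved. Indeed, enlarge a fixed generating set $\Sigma_0$ of
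$\mathcal{T}(S)$ by powers of the Dehn twist about a separating curve
$c$. Then
$\rho(\mu)\ge\langle M\delta_c,\delta_c\rangle\ge1-|\Sigma_0|/|\Sigma|$.

Two questions are left open. First, without symmetry we prove only an
upper bound, and it need not be attained: for the point mass at a PA
element, $\rho(\mu)=1$ although the walk never enters $Z$. Second, the
proof uses compactness and says nothing about the subexponential
factor. In particular, we do not know whether Theorem \ref{old} holds
at the endpoint $\alpha=-\log\rho(\mu)$.

\end{document}
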